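\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hyperbolic L-space knots with equal Upsilon invariants]{Hyperbolic L-space knots with equal Upsilon invariants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito found infinitely many pairs of hyperbolic L--space knots which are distinguished by the Alexander polynomial but not by the Upsilon invariant. We give a short proof of this theorem by viewing both knots of a pair as twists of the torus knot $T(3,7)$ along braid axes. The proof needs neither computer calculation nor the Montesinos trick.
\end{abstract}

\maketitle

\section{Introduction}

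The Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} assigns to a knot $K$ in $S^3$ a piecewise linear function $\Upsilon_K\colon[0,2]\to\mathbb{R}$, which depends only on the concordance class of $K$. Suppose that $K$ is an \textit{L--space knot}, that is, some positive surgery on $K$ is an L--space. Then $\Upsilon_K$ can be computed from the Alexander polynomial $\Delta_K$ \cite[Theorem 6.2]{OSS}. Borodzik and Hedden \cite{BH} interpreted this computation as a Legendre--Fenchel transformation, which remembers only a convex hull. Teragaito \cite[Theorem 1.1]{Te} showed that information is really lost, even among hyperbolic knots.

\begin{theorem}[Teragaito]\label{thm:main}
For infinitely many pairs $(K_1,K_2)$ of hyperbolic L--space knots, $\Delta_{K_1}\ne\Delta_{K_2}$ and $\Upsilon_{K_1}=\Upsilon_{K_2}\ne0$.
\end{theorem}

The only earlier proof that we know is the one in \cite{Te}. It obtains the L--space surgeries from the Montesinos trick, through long sequences of diagram moves, crossing resolutions and the classification of Seifert fibered L--spaces. The Alexander polynomials come from a computer calculation for two $3$--component links. The formal semigroups, gap functions and convex hulls are then determined in full, and hyperbolicity is deduced from structure theorems for satellite L--space knots.

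We keep the knots of \cite{Te}, but use none of the results proved there. Each of the two families consists of the closures of a fixed $4$--braid with $n$ full twists added. Our main observation is that both ends of each family are elementary. At $n=0$ we find the torus knot $T(3,7)$, and at $n=\infty$ we find a cable knot in $S^1\times S^2$. Hyperbolicity follows from the first fact, and the L--space surgeries follow from the two facts together. In addition, each Alexander polynomial can be read off from the trace of one $3\times3$ matrix, and the Upsilon invariants can be compared by one midpoint inequality.

The general principles behind these steps are known. The idea of changing a formal semigroup without changing the associated convex hull is Teragaito's. The use of the limit $n=\infty$ to find L--space knots in a twist family appears in work of Motegi \cite{M} and of Rasmussen and Rasmussen \cite[Section 7]{RR}, where cabled braids are among the examples. The form closest to ours is due to Baker and Teragaito \cite[Lemma 2.1]{BT}; we include the short induction that we need.

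Section \ref{sec:knots} introduces the knots and treats their hyperbolicity. We compare their Alexander polynomials in Section \ref{sec:alex} and their Upsilon invariants in Section \ref{sec:upsilon}. Section \ref{sec:surgery}, which does not depend on these two sections, supplies the L--space surgeries.

\section{The pairs of knots}\label{sec:knots}

In the braid group $B_4$ with standard generators $\sigma_1,\sigma_2,\sigma_3$, put
\[
\gamma_1=\sigma_1\sigma_2\sigma_3,\qquad
\gamma_2=(\sigma_2\sigma_1\sigma_3\sigma_2)\sigma_1^{-1},\qquad
\omega=(\sigma_1\sigma_2)^6,\qquad
\Omega=\gamma_1^4.
\]
Thus $\omega$ consists of two full twists on the first three strands, and $\Omega$ is the central full twist. For $i=1,2$ and $n\ge0$, let $K_i=K_i(n)$ be the closure of $\gamma_i\omega\Omega^n$. For $n\ge1$ these are the braids of \cite[Section 2]{Te}, up to conjugation by the half twist and, for $i=1$, by $\sigma_1$.

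The generator $\sigma_3$ occurs just once in $\gamma_i\omega$, so a Markov destabilization deletes it. Since $\sigma_2\sigma_1\sigma_2\sigma_1^{-1}=\sigma_1\sigma_2$, the remaining $3$--braid is $(\sigma_1\sigma_2)^7$ in both cases. Hence
\begin{equation}\label{eq:torus}
K_1(0)=K_2(0)=T(3,7).
\end{equation}
As $\Omega$ is a pure braid, every $K_i(n)$ is a knot.

\begin{theorem}\label{thm:knots}
The knots $K_1=K_1(n)$ and $K_2=K_2(n)$, $n\ge1$, have the following properties.
\begin{itemize}
\item[(1)] Both are hyperbolic for all but finitely many $n$.
\item[(2)] Both are L--space knots.
\item[(3)] $\Delta_{K_1}$ and $\Delta_{K_2}$ are distinct polynomials of degree $12n+12$.
\item[(4)] $\Upsilon_{K_1}=\Upsilon_{K_2}\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Lemmas \ref{lem:hyp} and \ref{lem:lspace}. Part (3) is contained in Propositions \ref{prop:alex} and \ref{prop:formal}, and (4) is Proposition \ref{prop:upsilon}.
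\end{proof}

By (3), different values of $n$ give different pairs, so Theorem \ref{thm:knots} implies Theorem \ref{thm:main}.

\begin{lemma}\label{lem:hyp}
For $i=1,2$, the knot $K_i(n)$ is hyperbolic for all but finitely many $n$.
\end{lemma}

\begin{proof}
By the Nielsen--Thurston classification, $\beta=\gamma_i\omega$ is periodic, reducible or pseudo-Anosov as a mapping class of the four-punctured disk. By (\ref{eq:torus}), its closure is $T(3,7)$. In particular, it permutes the punctures cyclically.

A periodic $4$--braid is conjugate to a power of $\gamma_1$ or of $\sigma_1\gamma_1$ (see \cite{GM}). The powers of $\gamma_1$ close up to the torus links $T(4,l)$, none of which is $T(3,7)$, and the powers of $\sigma_1\gamma_1$ fix a puncture. Hence $\beta$ is not periodic.

Suppose that $\beta$ preserves a non-empty system of disjoint curves, each enclosing two or three punctures. Since $\beta$ is transitive on the punctures, the innermost curves divide them into sets of equal size, that is, into two pairs. The two disks bounded by these curves sweep out a solid torus, in which the closure of $\beta$ is a closed $2$--braid. So the closure is a satellite knot if this solid torus is knotted, and is some $T(2,l)$ otherwise. But $T(3,7)$ is neither.

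Thus $\beta$ is pseudo-Anosov, and its mapping torus is hyperbolic by Thurston's theorem \cite{O}. The mapping torus is the complement of the closed braid and its axis, and $(-1/n)$--filling along the axis gives the complement of $K_i(n)$. By the hyperbolic Dehn surgery theorem \cite[Theorem 5.8.2]{Th}, only finitely many fillings of this cusp are non-hyperbolic.
\end{proof}

\begin{remark}
Although Theorem \ref{thm:main} does not require it, no $n\ge1$ is exceptional. After cancelling $\sigma_1^{-1}\sigma_1$, each $\gamma_i\omega$ is a positive word containing all three generators. Hence the pseudo-Anosov braid $\gamma_i\omega\Omega^n$ has fractional Dehn twist coefficient greater than one \cite[Lemma 5.4]{I}, and any such braid has hyperbolic closure \cite[Section 8]{IK}.
\end{remark}

\section{Alexander polynomials}\label{sec:alex}

We normalize an Alexander polynomial to be a polynomial with positive constant term. The reduced Burau representation $\psi$ sends $\sigma_1,\sigma_2,\sigma_3$ to
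\[
\begin{pmatrix}-t&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\t&-t&1\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&1&0\\0&t&-t\end{pmatrix},
\]
respectively. We use two classical facts. First, if the closure of $\beta\in B_4$ is a knot $K$, then
\begin{equation}\label{eq:burau}
\frac{\Delta_K(t)}{1-t}=\frac{\det(I-\psi(\beta))}{1-t^4}
\end{equation}
up to a unit $\pm t^j$ \cite[Theorem 3.11]{B}. Second, $\psi$ is unitary with respect to the involution $t\mapsto t^{-1}$ \cite{Sq}, so this involution takes $\tr\psi(\beta)$ to $\tr\psi(\beta^{-1})$.

\begin{proposition}\label{prop:alex}
Let $p_1(t)=t^3-t^4+t^6$ and $p_2(t)=p_1(t)-t^7+t^8$. For $n\ge1$,
\begin{equation}\label{eq:alex}
\frac{\Delta_{K_i}(t)}{1-t}
=\frac{1+t^{4n}p_i(t)+t^{8n+15}p_i(t^{-1})+t^{12n+15}}{1-t^4}.
\end{equation}
In particular, $\Delta_{K_i}$ has degree $12n+12$.
\end{proposition}

\begin{proof}
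Multiplying the matrices gives
\begin{gather*}
\psi(\gamma_1)=\begin{pmatrix}0&0&-t\\t&0&-t\\0&t&-t\end{pmatrix},\qquad
\psi(\gamma_2)=\begin{pmatrix}0&-t&1\\0&-t^2&0\\-t&t-t^2&0\end{pmatrix},\\
\psi(\omega)=\begin{pmatrix}t^3&0&1-t\\0&t^3&1-t^2\\0&0&1\end{pmatrix}^2
=\begin{pmatrix}t^6&0&(1-t)(1+t^3)\\0&t^6&(1-t^2)(1+t^3)\\0&0&1\end{pmatrix},
\end{gather*}
and $\psi(\Omega)=t^4I$. Let $B_i=\psi(\gamma_i\omega)$. The diagonals of $B_1$ and $B_2$ are
\[
(0,\ 0,\ -t^3+t^4-t^6)\quad\text{and}\quad(0,\ -t^8,\ -t^3+t^4-t^6+t^7).
\]
Hence $\tr B_i=-p_i(t)$, and $\tr B_i^{-1}=-p_i(t^{-1})$ by unitarity. Also $\det B_i=-t^{15}$, because $\gamma_i\omega$ has exponent sum $15$. Any invertible $3\times3$ matrix $B$ satisfies
\[
\det(I-xB)=1-x\tr B+x^2\det B\,\tr B^{-1}-x^3\det B.
\]
Taking $B=B_i$ and $x=t^{4n}$, we obtain (\ref{eq:alex}) from (\ref{eq:burau}). No unit is needed, since the numerator is a polynomial with constant term $1$. Its degree is $12n+15$.
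\end{proof}

For an L--space knot $K$ of genus $g$, the polynomial $\Delta_K$ has degree $2g$, and
\[
\frac{\Delta_K(t)}{1-t}=\sum_{s\in\mathcal{S}_K}t^s
\]
for a set $\mathcal{S}_K$ of non-negative integers, the \textit{formal semigroup} of $K$ (see \cite{OS,W}). This applies to $K_i$ by Lemma \ref{lem:lspace}, and we write $\mathcal{S}_i=\mathcal{S}_{K_i}$. We need to know these two sets only near the places where they differ. For $n\ge1$, put
\[
E=\{4n+4+4j\mid 1\le j\le n\}.
\]

\begin{proposition}\label{prop:formal}
The set $\mathcal{S}_2$ is obtained from $\mathcal{S}_1$ by replacing $m-1$ with $m$ for each $m\in E$. In particular, $\Delta_{K_1}\ne\Delta_{K_2}$. Moreover, for $m\in E$,
\[
\mathcal{S}_1\cap[m-2,m+2)=\{m-2,m-1\},\qquad
\mathcal{S}_2\cap[m-2,m+2)=\{m-2,m\}.
\]
\end{proposition}

\begin{proof}
The first assertion holds because (\ref{eq:alex}) gives
\[
\frac{\Delta_{K_2}(t)-\Delta_{K_1}(t)}{1-t}
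=(t^8-t^7)\,\frac{t^{4n}-t^{8n}}{1-t^4}
=\sum_{m\in E}(t^m-t^{m-1}).
\]
Modulo $t^{8n+9}$, the series (\ref{eq:alex}) for $K_1$ is
\[
(1+t^4+\dots+t^{4n})+\frac{t^{4n+3}+t^{4n+6}}{1-t^4}.
\]
Thus an integer in $[4n+6,8n+5]$ belongs to $\mathcal{S}_1$ exactly when it is congruent to $2$ or $3$ modulo $4$. This gives the stated intersection for $\mathcal{S}_1$, and the one for $\mathcal{S}_2$ follows from the first assertion.
\end{proof}

\section{Upsilon invariants}\label{sec:upsilon}

For an L--space knot $K$ of genus $g$ and $t\in[0,2]$, we have
\begin{equation}\label{eq:upsilon}
\Upsilon_K(t)=\max_{m\in\{0,1,\dots,2g\}}\bigl\{-2\,\#(\mathcal{S}_K\cap[0,m))-t(g-m)\bigr\}.
\end{equation}
This is \cite[Theorem 6.2]{OSS} in the form of \cite[Proposition 4.4]{BL} and \cite[Proposition 3.2]{W}.

\begin{proposition}\label{prop:upsilon}
For $n\ge1$, we have $\Upsilon_{K_1}=\Upsilon_{K_2}\ne0$.
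\end{proposition}

\begin{proof}
Both knots have genus $g=6n+6$ by Proposition \ref{prop:alex}. Fix $t$, and let $u_i(m)$ be the term indexed by $m$ in (\ref{eq:upsilon}) for $K_i$. By the first assertion of Proposition \ref{prop:formal}, $u_1(m)=u_2(m)$ for $m\notin E$.

Let $m\in E$. By the same proposition, $\mathcal{S}_i$ has at least as many elements in $[m-2,m)$ as in $[m,m+2)$. This says that
\[
u_i(m)\le\tfrac12\bigl(u_i(m-2)+u_i(m+2)\bigr).
\]
The indices $m\pm2$ lie in $\{0,\dots,2g\}\setminus E$. So for both knots the maximum is attained outside $E$, and $\Upsilon_{K_1}(t)=\Upsilon_{K_2}(t)$.

Finally, take $t=1/g$. Then $u_i(0)=-1$. Since $0\in\mathcal{S}_i$, we have $u_i(m)\le-3+m/g\le-1$ for $1\le m\le2g$. Hence $\Upsilon_{K_i}(1/g)=-1$.
\end{proof}

\section{The surgery exact triangle}\label{sec:surgery}

We recall four standard facts.
\begin{itemize}
\item[(a)] Lens spaces and, more generally, elliptic $3$--manifolds are L--spaces. So are connected sums of L--spaces \cite[Section 2]{OS}.
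\item[(b)] Let $Y,Y',Y''$ be rational homology spheres obtained by filling a $3$--manifold with torus boundary along three slopes of pairwise distance one. If $Y$ and $Y'$ are L--spaces and $|H_1(Y'')|=|H_1(Y)|+|H_1(Y')|$, then $Y''$ is an L--space. This consequence of the exact triangle is \cite[Proposition 2.1]{OS}.
\item[(c)] For a positive torus knot of genus $g\ge1$, every surgery with coefficient at least $2g-1$ is an L--space \cite[Proposition 9.6]{OS2}.
\item[(d)] Let $k$ be the $(p,1)$--cable of a knot $J$, lying in a tubular neighborhood $N$ of $J$ with winding number $p\ge2$. Then $p$--surgery on $k$ turns $N$ into the connected sum of a lens space of order $p$ and a solid torus whose meridian has slope $1/p$ on $\partial N$ \cite[Section 7]{G}.
\end{itemize}

Let $k_i$ be the closure of $\gamma_i$, and let $A$ be its axis. Take a disk $D$ bounded by $A$ which meets $k_i$ in the four endpoints of the braid, and a round circle $C\subset D$ enclosing the first three of them. Put $r_1=2$ and $r_2=0$. For $n\in\{0,1,2,\dots\}\cup\{\infty\}$, define $Y_i(n)$ by surgery on $k_i\cup A\cup C$ with coefficients
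\[
(r_i,\ -1/n,\ -1/2).
\]
Here the surgery on $A$ is trivial when $n=0$, and is $0$--surgery when $n=\infty$.

Recall the Rolfsen twist \cite[Section 9H]{R}: $(-1/l)$--surgery on the boundary of a disk can be traded for $l$ right-handed full twists along the disk. This adds $lw^2$ to the coefficient of a knot meeting the disk algebraically $w$ times. Twisting along $C$ inserts $\omega$ and changes $r_i$ into $r_i+18$. For finite $n$, twisting along $A$ then shows that
\begin{equation}\label{eq:surgery}
\text{$Y_i(n)$ is the result of $(16n+r_i+18)$--surgery on $K_i(n)$.}
\end{equation}
For $n=\infty$, the linking matrix after the twist along $C$ gives
\begin{equation}\label{eq:order}
|H_1(Y_i(\infty))|=\left|\det\begin{pmatrix}r_i+18&4\\4&0\end{pmatrix}\right|=16.
\end{equation}

\begin{lemma}\label{lem:limit}
For $i=1,2$, the manifold $Y_i(\infty)$ is an L--space.
\end{lemma}

\begin{proof}
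This time, perform the $0$--surgery on $A$ first. It gives $S^1\times S^2$, in which $D$ is capped off to a sphere meeting $k_i$ in four points. On this sphere $C$ bounds a second disk, which induces the same framing on $C$ and meets $k_i$ only once. Remove $C$ by twisting along this second disk. The knot $k_i$ is unchanged, and its coefficient increases by $2$. Therefore $Y_1(\infty)$ is $4$--surgery on $k_1\subset S^1\times S^2$, and $Y_2(\infty)$ is $2$--surgery on $k_2\subset S^1\times S^2$. (All slopes are still written in the coordinates coming from $S^3$.)

The knot $k_1$ is the $(4,1)$--cable of the closed $1$--braid $J_1=S^1\times\{\mathrm{pt}\}$. By (d), $Y_1(\infty)$ is the connected sum of a lens space and the result of $(1/4)$--surgery on $J_1$. The exterior of $J_1$ is a solid torus, so the second summand is a lens space of order $4$.

Let $J_2$ be the closed $2$--braid about $A$ with one positive crossing. Its blackboard $2$--parallel is the closure of $\sigma_2\sigma_1\sigma_3\sigma_2$, and this is the $(2,2)$--cable of $J_2$ because the writhe is one. The extra crossing $\sigma_1^{-1}$ makes $k_2$ the $(2,1)$--cable of $J_2$. By (d), $Y_2(\infty)$ is the connected sum of a lens space and the result $P$ of $(1/2)$--surgery on $J_2$.

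Now $J_2$ is a $(2,1)$--curve on the Heegaard torus of $S^1\times S^2$. So it is a regular fiber, with fiber slope $2$, of a Seifert fibration over $S^2$ with two exceptional fibers of index $2$. The slopes $1/2$ and $2$ have distance $3$, and hence $P$ is Seifert fibered over the spherical orbifold $S^2(2,2,3)$. Since $H_1(P)$ is finite by (\ref{eq:order}), $P$ is elliptic.

In both cases, (a) completes the proof.
\end{proof}

\begin{lemma}\label{lem:lspace}
For every $n\ge0$, the result of $(16n+20)$--surgery on $K_1(n)$ is an L--space, and so is the result of $(16n+18)$--surgery on $K_2(n)$.
\end{lemma}

\begin{proof}
By (\ref{eq:surgery}), these manifolds are $Y_1(n)$ and $Y_2(n)$. We use induction on $n$. By (\ref{eq:torus}), $Y_i(0)$ is $20$-- or $18$--surgery on $T(3,7)$, which has genus $6$. It is an L--space by (c).

The slopes $-1/n$, $0$ and $-1/(n+1)$ on $A$ have pairwise distance one, and
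\[
|H_1(Y_i(n+1))|=|H_1(Y_i(n))|+|H_1(Y_i(\infty))|
\]
by (\ref{eq:surgery}) and (\ref{eq:order}). If $Y_i(n)$ is an L--space, then (b) and Lemma \ref{lem:limit} show that $Y_i(n+1)$ is one as well.
\end{proof}

This finishes the proofs of Theorems \ref{thm:knots} and \ref{thm:main}.

\end{document}
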